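\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{Im}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\AC}{\mathcal{AC}}
\newcommand{\Lie}{\mathfrak{L}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\parskip1mm

\title[A Local Obstruction to the Chern--Yamabe Problem]{A Local Obstruction and Density Theorems for the Chern--Yamabe Problem in Almost Hermitian Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Chern--Yamabe problem is shown to fail on every closed almost complex manifold of dimension at least four. The almost Hermitian structures that are not conformal to one of constant Chern scalar curvature contain a set that is $C^2$-open and $C^0$-dense. The obstruction is local: any structure with small positive fundamental constant acquires it after a $C^0$-small change of the almost complex structure in an arbitrarily small ball. This also gives almost K\"ahler counterexamples. For the third scalar curvature on a rational symplectic manifold, we prove that the problem is solvable for all compatible metrics exactly when $c_1\cdot[\omega]^{n-1}\leq0$.
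\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

This paper concerns the Chern--Yamabe problem, which asks for a metric of constant Hermitian (or Chern) scalar curvature in a given conformal class. Angella--Calamai--Spotti \cite{ACS} posed it for complex manifolds and solved it when the fundamental constant is non-positive. Lejmi--Upmeier extended this to almost Hermitian manifolds \cite[Corollary~5.10]{LU} and asked whether a solution always exists \cite[Problem~5.4]{LU}. For positive fundamental constant there are perturbative existence results (see \cite[Section~5]{ACS} and Lejmi--Maalaoui \cite{LM}), and a counterexample in the Hermitian setting has recently appeared \cite{CE}.

It remains to ask on which manifolds the problem is always solvable, and whether failure is exceptional. We answer both questions for almost Hermitian structures. \emph{On any closed manifold of dimension at least four, every almost Hermitian structure is a $C^0$-limit of structures for which the Chern--Yamabe problem has no solution, and still has none after any sufficiently $C^2$-small perturbation} (Theorem~\ref{thm:dense}).

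After fixing notation in \S\ref{sec:prelim}, we introduce in \S\ref{sec:twist} a way of twisting an almost complex structure without changing the fundamental form. A twist of small amplitude can have a large effect on the scalar curvature (Lemma~\ref{lem:twist}). We use this to move the fundamental constant close to zero (Proposition~\ref{prop:tune}) and to build almost K\"ahler cones that are $C^0$-close to $\C^n$ and have very negative average curvature (Proposition~\ref{prop:cone}).

In \S\ref{sec:local} we show that inserting such a cone at one point obstructs the problem whenever the fundamental constant is small and positive (Theorem~\ref{thm:local}). The cone forces the energy of any solution to be large. On the other hand, the a priori estimate proved in \S\ref{ssec:analytic} bounds the energy of solutions of small mass. The density theorems follow in \S\ref{sec:dense}. There the fundamental form may even be prescribed, provided it is not conformally balanced (Theorem~\ref{thm:fixedF}).

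Finally, \S\ref{sec:sympl} treats symplectic manifolds, where the fundamental constant is a positive multiple of $c_1\cdot[\omega]^{n-1}$. Near any symplectic form for which this number vanishes, the sufficient condition of Lejmi--Upmeier is also necessary (Theorem~\ref{thm:wall}). For the third scalar curvature it is necessary on every rational symplectic manifold (Theorem~\ref{thm:third}).

Two questions are not settled here. Twisting does not preserve integrability, so we say nothing about a fixed complex manifold. Nor do we decide the case of the Hermitian scalar curvature for a fixed symplectic form with $c_1\cdot[\omega]^{n-1}$ large.

\section{Preliminaries}\label{sec:prelim}

Throughout, $M$ is closed and connected, of dimension $m=2n\geq4$. An almost Hermitian structure is written $(J,g,F)$, where $F=g(J\cdot,\cdot)$. For a non-degenerate $2$-form $F$, let $\AC(F)$ be the contractible space of compatible almost complex structures. The volume form $\vol=F^n/n!$ and the torsion $1$-form $\theta$, defined by
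\[
dF^{n-1}=\theta\wedge F^{n-1},
\]
depend only on $F$. We call $F$ \emph{conformally balanced} if $\theta$ is exact. Integrals are taken with respect to $\vol$ unless a measure is indicated.

\subsection{Scalar Curvatures}

The Chern connection is the Hermitian connection with $\nabla_ZW=[Z,W]^{1,0}$ for $Z$ of type $(0,1)$ and $W$ of type $(1,0)$. Its first Ricci form $\rho$ represents $2\pi c_1$, and the Hermitian scalar curvature is given by
\begin{equation}\label{eq:sH}
s^H\vol=\frac{2}{(n-1)!}\,\rho\wedge F^{n-1}.
\end{equation}
The third scalar curvature is $s=\frac12\sum_{i,j}g(R^\nabla_{e_ie_j}e_j,e_i)$, for an orthonormal frame $(e_i)$. Put $\Delta=\delta^gd$ and $Lu=\Delta u+g(\theta,du)$. By \cite[Section~4]{LU}, the metric $\tilde g=e^ug$ has
\begin{equation}\label{eq:conf}
e^u\tilde s^H=s^H+nLu,\qquad e^u\tilde s=s+\tfrac12Lu.
\end{equation}
By \cite[Section~3]{LU}, an almost K\"ahler structure with Nijenhuis tensor $N$ satisfies
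\begin{equation}\label{eq:AK}
2s=s^H-|N|^2.
\end{equation}

To treat both curvatures at once we let $S$ denote either $s^H/n$ or $2s$. In both cases \eqref{eq:conf} reads $e^u\tilde S=S+Lu$.

\begin{defn}
An almost Hermitian structure is \emph{conformally constant} for $S$ if $\tilde S$ is constant for some $u\in C^\infty(M)$. It is \emph{stably obstructed} if it has a $C^2$-neighbourhood, in the space of all almost Hermitian structures on $M$, containing no conformally constant structure.
\end{defn}

\subsection{The Fundamental Constant}

By Gauduchon's theorem \cite{Gau} there is a unique positive function $\phi$ with
\begin{equation}\label{eq:phi}
\delta^g(d\phi+\phi\theta)=0,\qquad\int_M\phi^{n/(n-1)}=1.
\end{equation}
Hence $\int_M\phi Lu=0$ for all $u$. Integration by parts also gives
\begin{equation}\label{eq:parts}
\int_M\phi\,\Psi(u)Lu=\int_M\phi\,\Psi'(u)|du|^2
\end{equation}
for every continuous, piecewise linear function $\Psi$. We define
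\[
\Gamma\coloneqq\int_M\phi S.
\]
When $S=s^H/n$, the number $n\Gamma$ is the fundamental constant of \cite{LU}. If $\tilde S$ is constant, it has the sign of $\Gamma$. So a structure with $\Gamma>0$ is conformally constant precisely when
\begin{equation}\label{eq:PDE}
Lu+S=e^u
\end{equation}
has a smooth solution. Every solution satisfies $\int_M\phi e^u=\Gamma$.

Fix a background metric $g_*$ and a point $p\in M$. Distances and balls $B(x,t)$ refer to $g_*$, and $d_p\coloneqq\dist(p,\cdot)$.

\begin{lem}\label{lem:phi}
Consider structures with $\frac12g_*\leq g\leq2g_*$ and $|\theta|_{g_*}\leq\Lambda$.
\begin{enumerate}
\item We have $C^{-1}\leq\phi\leq C$, where $C$ depends only on $g_*$ and $\Lambda$.
\item Suppose that for a sequence of such structures $(g_j,\theta_j,S_j)$ converges almost everywhere to the data $(g,\theta,S)$ of another, and that $d_p^2|S_j|$ is uniformly bounded. Then $\Gamma_j\to\Gamma$.
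\end{enumerate}
\end{lem}

\begin{proof}
Equation \eqref{eq:phi} is in divergence form and uniformly elliptic with bounded coefficients. So (1) follows from the Harnack inequality \cite[Theorem~8.20]{GT} and the normalization. Testing \eqref{eq:phi} with $\phi_j$ bounds $\phi_j$ in $W^{1,2}$. Every subsequence therefore has a subsequence converging weakly in $W^{1,2}$ and almost everywhere. The limit is a positive weak solution of \eqref{eq:phi}, hence smooth and equal to $\phi$. Since $d_p^{-2}$ is integrable, (2) follows by dominated convergence.
\end{proof}

For metrics as in the lemma, the Hardy and Poincar\'e inequalities give $\|v/d_p\|_{L^2}\leq C\|dv\|_{L^2}$ whenever $\int_Mv=0$. As $1/d_p\in L^2$, we obtain
\begin{equation}\label{eq:hardy}
\int_M|vS|\leq CA\|dv\|_{L^2}\qquad\text{if }\int_Mv=0\text{ and }|S|\leq Ad_p^{-2}.
\end{equation}

\section{Twisted Structures}\label{sec:twist}

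\subsection{Variation of the Scalar Curvature}

Let $U$ be an open subset of an almost Hermitian manifold, not necessarily compact. Suppose $z^1,\ldots,z^n$ is a coframe of type $(1,0)$ on $U$ with $F=i\sum z^\alpha\wedge\bar z^\alpha$, and let $z_\alpha$ be the dual frame. For a smooth complex function $w$ with $\supp w\subset U$, put $c=\sqrt{1+|w|^2}$ and
\[
z_w^1=cz^1+w\bar z^1,\qquad z_w^\alpha=z^\alpha\quad(\alpha\geq2).
\]
In the dual frame, $z_1$ is replaced by $z_1^w=cz_1-\bar w\bar z_1$ and the other vectors are unchanged.

\begin{defn}
The \emph{twist} $J_w$ is the almost complex structure whose $(1,0)$-forms are spanned by the $z_w^\alpha$ on $U$ and which equals $J$ elsewhere.
\end{defn}

Since $z^1_w\wedge\bar z^1_w=z^1\wedge\bar z^1$, the twist is compatible with $F$. We mark its metric, Laplacian and curvatures by the subscript $w$. Note that $|J_w-J|\leq C|w|$ when $|w|\leq1$, and that for real vectors $Y$
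\begin{equation}\label{eq:same}
z^1(Y)=0\quad\Longrightarrow\quad J_wY=JY.
\end{equation}
In that case the $1$-form $\iota_YF$ has the same dual vector $JY$ for $g$ and for $g_w$.

The next lemma reflects the moment map property of the scalar curvature and of the Ricci form (see Donaldson \cite{Don} and Garc\'ia-Prada--Salamon--Trautwein \cite{GST}). We give a direct proof.

\begin{lem}\label{lem:twist}
Let $w=\chi e^{ik\psi}$, where $\chi$ is real with $\supp\chi\subset U$, and either $\psi\colon U\to\R$ and $k\in\R$, or $\psi\colon U\to\R/2\pi\mathbb Z$ and $k\in\mathbb Z$. Let $f$ be a real function such that $\supp f\cap\supp\chi$ is compact, and define $Y$ by $\iota_YF=df+f\theta$. Then
\[
\int f\,(s^H_w-s^H)=-2k\int\chi^2\,d\psi(Y)+O(1),
\]
where $O(1)$ is bounded independently of $k$.
\end{lem}

\begin{proof}
Let $\Omega=z^1\wedge\cdots\wedge z^n$ and write $\nabla\Omega=i\xi\otimes\Omega$. Then $\xi$ is real and $\rho=d\xi$. For a complex vector field $W$ put $\ell(W)=\sum_\alpha(\Lie_Wz^\alpha)(z_\alpha)$. By the definition of the Chern connection, $\ell(Z)=i\xi(Z)$ when $Z$ has type $(0,1)$. Since $\vol$ is a constant multiple of $\Omega\wedge\bar\Omega$, we have $\dv W=\ell(W)+\overline{\ell(\bar W)}$. Taking $W=Y^{1,0}=\frac12(Y-iJY)$ gives $\ell(Y)=i\xi(Y)+\dv Y^{1,0}$, and so
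\begin{equation}\label{eq:xi}
\xi(Y)=\im\ell(Y)+\tfrac12\dv(JY).
\end{equation}
The same formula holds for the twist. Moreover,
\[
\ell_w(Y)-\ell(Y)=(\Lie_Yz^1_w)(z_1^w)-(\Lie_Yz^1)(z_1)=c\,dc(Y)-\bar w\,dw(Y)+Q,
\]
where $Q$ involves no derivative of $w$ and is supported in $\supp f\cap\supp\chi$. The imaginary part is $-k\chi^2d\psi(Y)+O(1)$. Finally, $d(fF^{n-1})=(n-1)!\,\iota_Y\vol$. Hence \eqref{eq:sH} and Stokes' theorem give
\[
\int f\,(s^H_w-s^H)=2\int(\xi_w-\xi)(Y).
\]
Now insert \eqref{eq:xi}. The term $\dv((J_w-J)Y)$ integrates to zero.
\end{proof}

\subsection{Prescribing the Fundamental Constant}

\begin{prop}\label{prop:tune}
Let $S=s^H/n$ and suppose that $F$ is not conformally balanced. Every $C^0$-neighbourhood of $J\in\AC(F)$ contains a smooth path $(J_k)_{k\in\R}$ in $\AC(F)$ along which $\Gamma$ is continuous and $\Gamma(J_k)\to\mp\infty$ as $k\to\pm\infty$.
\end{prop}

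\begin{proof}
Define $Y$ by $\iota_YF=d\phi+\phi\theta$. As $\theta$ is not exact, $Y\not\equiv0$. On a small open set $U$ where $Y\neq0$, choose a real function $\psi$ with $d\psi(Y)=1$ and a coframe with $z^1(Y)=0$. This is possible because $n\geq2$. Let $\chi\not\equiv0$ be small and compactly supported in $U$, and let $J_k$ be the twist by $\chi e^{ik\psi}$.

The differential equation in \eqref{eq:phi} says that $\dv(JY)=0$. By \eqref{eq:same}, the function $\phi$ is therefore the same for all $J_k$. Lemma~\ref{lem:twist} with $f=\phi$ gives $n\Gamma(J_k)=-2k\int_M\chi^2+O(1)$.
\end{proof}

\subsection{Almost K\"ahler Cones}

Let $(J_0,g_0,F_0)$ be the flat structure on $\C^n\setminus\{0\}$, with coordinates $\zeta_\alpha$ and radius $r$. Let $U=\{\zeta_n\neq0\}$. Pull back a unitary $(1,0)$-coframe from the corresponding affine chart of $\C P^{n-1}$ and multiply it by $r$ to obtain $z^1,\ldots,z^{n-1}$. Complete these by a radial form $z^n$. Then $z^1$ is homogeneous of degree one under dilations and annihilates $\partial_r$ and $J_0\partial_r$.

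For any twist in this coframe the volume form is Euclidean, and $\grad r=\partial_r$ by \eqref{eq:same}. Consequently
\begin{equation}\label{eq:radial}
\Delta_wf=-f''-\frac{m-1}{r}f'\qquad\text{for }f=f(r).
\end{equation}

\begin{prop}\label{prop:cone}
For all $a,\kappa>0$ there are smooth dilation-invariant functions $w$ and $h_0$ on $\C^n\setminus\{0\}$, with $h_0$ real, $\supp w\subset U$ and $|w|\leq a$, such that
\[
\Delta_w(h_0-\kappa\log r)+S_w\leq-r^{-2}.
\]
\end{prop}

\begin{proof}
Let $w=\chi e^{ik\psi}$, where $\psi=\arg\zeta_n$ and $\chi\not\equiv0$ is pulled back from a compactly supported function on the affine chart, with $|\chi|\leq a$. Then $g_w=dr^2+r^2g_\Sigma$ for a metric $g_\Sigma$ on the unit sphere $\Sigma$ having the round volume form. The scalar curvatures are homogeneous of degree $-2$.

Apply Lemma~\ref{lem:twist} to a fixed $f(r)\in C_c^\infty(0,\infty)$ with $\int fr^{m-3}dr=1$. Here $Y=-f'J_0\partial_r$, so $d\psi(Y)=-f'/r$ and
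\[
\int_\Sigma s^H_w=2k\int_\Sigma\chi^2\int_0^\infty f'r^{m-2}dr+O(1)=-2k(m-2)\int_\Sigma\chi^2+O(1).
\]
In view of \eqref{eq:AK}, the mean value $\sigma$ of $S_w$ on $\Sigma$ tends to $-\infty$ as $k\to+\infty$, for either choice of $S$. Fix $k$ with $\sigma\leq-\kappa(m-2)-1$ and solve $\Delta^{g_\Sigma}h_0+S_w|_\Sigma=\sigma$. By \eqref{eq:radial}, the expression to be estimated equals $(\sigma+\kappa(m-2))r^{-2}$.
\end{proof}

\section{The Local Obstruction}\label{sec:local}

In this section $S$ is either $s^H/n$ or $2s$.

\begin{thm}\label{thm:local}
Let $(J_*,g_*,F_*)$ be an almost Hermitian structure on $M$ and let $p\in M$. There are a $C^1$-neighbourhood $\mathcal U$ of this structure and a number $\gamma>0$ with the following property. If $(J,g,F)\in\mathcal U$ has $0<\Gamma<\gamma$, then for every $\eta>0$ there is a stably obstructed $J'\in\AC(F)$ with
\[
\|J'-J\|_{C^0}<\eta,\qquad J'=J\text{ outside }B(p,\eta).
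\]
\end{thm}

\subsection{Admissible structures}

Choose coordinates $x^i$ centred at $p$. Let $X=x^i\partial_i$ be the Euler field and write $D_t=\{|x|<t\}$. Given $\Lambda$ and $R$, with $\overline{D_{2R}}$ inside the chart, we call a structure \emph{admissible} if
\begin{gather}
\tfrac12g_*<g<2g_*,\quad|\theta|_{g_*}<\Lambda\quad\text{on }M,\qquad|D^{g_*}g|_{g_*}<\Lambda\quad\text{on }M\setminus D_{R/2},\label{eq:adm1}\\
\tfrac95g<\Lie_Xg<\tfrac{11}5g,\qquad|X|_g|\theta|_g<\tfrac15\quad\text{on }\overline{D_R}.\label{eq:adm2}
\end{gather}
Here $D^{g_*}$ is the Levi-Civita connection of $g_*$. Fix $R$ small and $\Lambda$ large so that $(J_*,g_*,F_*)$ is admissible, and let $\mathcal U$ be the $C^1$-open set of admissible structures. Near $p$ only the radial derivative of $g$ is constrained, which leaves room for the cones of Proposition~\ref{prop:cone}.

\begin{prop}\label{prop:energy}
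There are constants $\mu_0,K>0$ with the following property. Suppose an admissible structure has $|S|\leq Ad_p^{-2}$ with $A\geq1$. Then every smooth solution of \eqref{eq:PDE} with $\int_Me^u\leq\mu_0$ satisfies $\int_M|du|^2\leq KA^2$.
\end{prop}

It is essential that $\mu_0$ does not depend on $A$. We postpone the proof to \S\ref{ssec:analytic}.

\subsection{Inserting the cone}

\begin{lem}\label{lem:insert}
Let $(J,g,F)$ be admissible and $\eta>0$. For all small $\eps>0$ there are an admissible $J_\eps\in\AC(F)$ and $h_\eps\in C^\infty(M)$ such that, with $C$ independent of $\eps$,
\begin{enumerate}
\item $\|J_\eps-J\|_{C^0}<\eta$, and $J_\eps=J$ outside $B(p,C\eps)$;
\item $|S_\eps|\leq Cd_p^{-2}$;
\item $L_\eps h_\eps+S_\eps\leq C$ and $\|h_\eps\|_{L^2}\leq C$;
\item $\int_Me^{h_\eps}\geq1/(C\eps)$.
\end{enumerate}
\end{lem}

\begin{proof}
Make a linear change of coordinates so that $(J,F)=(J_0,F_0)$ at $p$. This does not alter $X$. Let $r$ be the new radius. Near $p$ choose a smooth family of linear maps $P_x$ carrying $(J_0,F_0)$ to $(J,F)_x$, with $P_0$ the identity. Take $w,h_0$ from Proposition~\ref{prop:cone}, with $\kappa=2m+1$ and with $a\leq1$ to be fixed shortly.

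Let $\tau\colon[0,\infty]\to[0,1]$ be a smooth cutoff with $\tau=0$ on $[0,\frac12]$ and $\tau=1$ on $[1,\infty]$. Set
\[
\tau_1=\tau(r/\eps^2),\qquad\tau_2=\tau(\eps/r),\qquad w_\eps=\tau_1\tau_2w.
\]
Define $J_\eps=P\,(J_0)_{w_\eps}P^{-1}$ near $p$ and $J_\eps=J$ elsewhere. Thus $J_\eps=J$ unless $\eps^2/2\leq r\leq2\eps$.

The coefficients of $z^1$ are bounded and dilation-invariant, and $|w_\eps|+|dw_\eps(X)|\leq C'a$. Hence
\[
|J_\eps-J|+|g_\eps-g|+|\Lie_X(g_\eps-g)|\leq C'a,
\]
where $C'$ depends neither on $\eps$ nor on $w$. For small $a$ and $\eps$, the structure $J_\eps$ is therefore admissible and satisfies (1). From now on $a,w,h_0$ are fixed, and constants may depend on them.

For $j\leq2$, the $j$-th coordinate derivatives of the model $((J_0)_{w_\eps},F_0)$ are $O(r^{-j})$. Those of its difference from $(J_\eps,F)$ are $O(r^{1-j})$. The curvature $S$ is a sum of terms linear in the second derivatives or quadratic in the first derivatives of $(J,F)$, with coefficients depending smoothly on $(J,F)$. This proves (2) and shows that, on a fixed ball about $p$ and uniformly in $\eps$,
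\begin{equation}\label{eq:errors}
S_\eps=S_{w_\eps}+O(r^{-1}),\qquad L_\eps f=\Delta_{w_\eps}f+O\big(r|\partial^2f|+|\partial f|\big).
\end{equation}

Consider the function
\[
h'=\tau_1\tau_2\big(h_0+\kappa\log(\eps/r)\big)+(1-\tau_1)\kappa\log(1/\eps),
\]
extended by zero to $M$. On $\eps^2\leq r\leq\eps$, Proposition~\ref{prop:cone} and \eqref{eq:errors} give $L_\eps h'+S_\eps\leq-r^{-2}+Cr^{-1}$, which is bounded above. Outside $\eps^2/2\leq r\leq2\eps$, the function $h'$ is locally constant and $S_\eps=S$. On the two remaining annuli, the $j$-th derivatives of $h'$ are $O(r^{-j})$ for $j=1,2$. For the inner annulus this is seen by writing $h'=\kappa\log(1/\eps)+\tau_1(h_0+\kappa\log(\eps^2/r))$. Altogether,
\begin{equation}\label{eq:hprime}
L_\eps h'+S_\eps\leq C+C\sum_{t\in\{\eps^2,\eps\}}t^{-2}\,\mathbf 1_{\{t/2\leq r\leq2t\}}.
\end{equation}

We remove the last terms using $b_t=t(t^2+r^2)^{-1/2}\in(0,1]$. By \eqref{eq:radial}, \eqref{eq:errors} and $m\geq4$,
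\[
L_\eps b_t\geq(m-3)\,t(t^2+r^2)^{-3/2}-Ct(t^2+r^2)^{-1}\geq\tfrac12t(t^2+r^2)^{-3/2}-C.
\]
Let $\beta$ be a fixed cutoff function supported where \eqref{eq:errors} holds and equal to $1$ near $p$. Put $h_\eps=h'-B\beta(b_\eps+b_{\eps^2})$. If the constant $B$ is large, independently of $\eps$, then \eqref{eq:hprime} gives $L_\eps h_\eps+S_\eps\leq C$. Also $|h_\eps|\leq C(1+|\log d_p|)$, so (3) holds. Finally, $e^{h_\eps}\geq e^{-2B}\eps^{-2m-1}$ on the ball $r\leq\eps^2/2$, whose volume is comparable to $\eps^{2m}$. This proves (4).
\end{proof}

\subsection{Proof of the local theorem}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
By Lemma~\ref{lem:phi} there is $c_0>0$ such that $\phi\geq c_0$ for all admissible structures. Put $\gamma=c_0\mu_0$. Let $(J,g,F)\in\mathcal U$ have $0<\Gamma<\gamma$. We claim that the structure $J_\eps$ of Lemma~\ref{lem:insert} is stably obstructed for all small $\eps$.

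Otherwise, along a sequence $\eps\to0$, there are conformally constant structures arbitrarily $C^2$-close to $(J_\eps,g_\eps,F)$. Choose them so close that they are admissible, that their data $(g,\theta,S)$ differ from those of $J_\eps$ by at most $\eps$, and that (2)--(4) of Lemma~\ref{lem:insert} persist with a larger $C$. For the rest of the proof the subscript $\eps$ refers to these structures.

By Lemma~\ref{lem:phi} we have $\Gamma_\eps\to\Gamma$, so we may assume $\Gamma/2<\Gamma_\eps<\gamma$. Let $u_\eps$ solve \eqref{eq:PDE}. Then $\int_Me^{u_\eps}\leq\Gamma_\eps/c_0\leq\mu_0$, and Proposition~\ref{prop:energy} gives $\|du_\eps\|_{L^2}\leq C$.

Write $u_\eps=\bar u_\eps+v_\eps$, where $\bar u_\eps$ is the mean value. Using $-te^t\leq1$, \eqref{eq:parts} and \eqref{eq:hardy}, we find
\[
-\bar u_\eps\Gamma_\eps=\int_M\phi_\eps(v_\eps-u_\eps)e^{u_\eps}\leq\int_M\phi_\eps\big(|du_\eps|^2+v_\eps S_\eps+1\big)\leq C.
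\]
So $\bar u_\eps$ is bounded below. By the Poincar\'e inequality and (3), the positive part $(h_\eps-u_\eps)^+$ is bounded in $L^2$. Moreover,
\[
L_\eps(h_\eps-u_\eps)=L_\eps h_\eps+S_\eps-e^{u_\eps}\leq C.
\]
The local boundedness theorem for subsolutions \cite[Theorem~8.17]{GT} requires only uniform ellipticity and bounded coefficients in divergence form. It yields $h_\eps-u_\eps\leq C$ on $M$. Hence $\int_Me^{h_\eps}\leq e^C\mu_0$, which contradicts (4) as $\eps\to0$.
\end{proof}

\subsection{Analytic part}\label{ssec:analytic}

In dimension two, estimates for the Liouville equation under a small mass assumption go back to Brezis--Merle \cite{BM}. In higher dimensions the equation is supercritical. We rely on the Pohozaev identity \cite{Poh} and on a crude form of the monotonicity formula that it implies. See Da~Lio--Hyder \cite{DH} for that formula, and Fu--Wang--Wang--Wu \cite{FWWW} for regularity under a small energy assumption. Here the energy is not known to be bounded, and the main step is to control the solution at points that are typical for the energy measure.

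\begin{proof}[Proof of Proposition~\ref{prop:energy}]
Introduce the measures $\mu=e^u\vol$ and $\nu=|du|^2\vol$, and put $E=\nu(M)$. We assume $\mu(M)\leq\mu_0$ and $E>KA^2$, and derive a contradiction for small $\mu_0\leq1$ and large $K\geq1$. Constants will not depend on $A,K,\mu_0,u$ or the admissible structure. Note that $E\geq1$ and $A\sqrt E\leq K^{-1/2}E$.

Write $u=\bar u+v$ with $\int_Mv=0$. For small $\mu_0$, Jensen's inequality gives $\bar u\leq0$, so that $u\leq v$.

\emph{Step 1: Truncation.}
Let $T\geq0$. Multiply \eqref{eq:PDE} by $\phi\min(v,T)$ and integrate. By \eqref{eq:parts}, \eqref{eq:hardy} and Lemma~\ref{lem:phi},
\begin{equation}\label{eq:low}
\nu\{v\leq T\}\leq C\big(\mu_0T+K^{-1/2}E\big).
\end{equation}
Multiplying instead by $\phi v^+$ gives $\int v^+d\mu\leq CE$. Therefore
\begin{equation}\label{eq:levels}
\sum_{j\geq0}\mu\{u>j\}\leq\int_M(1+u^+)\,d\mu\leq CE.
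\end{equation}

\emph{Step 2: The energy does not concentrate at $p$.}
For a vector field $Z$, multiply \eqref{eq:PDE} by $du(Z)$ and integrate by parts. This gives the Pohozaev identity
\begin{multline}\label{eq:poh}
\int_M\Big(|du|^2\dv Z-(\Lie_Zg)(\grad u,\grad u)\Big)\\
=2\int_M\Big(e^u\dv Z+\big(S+g(\theta,du)\big)\,du(Z)\Big).
\end{multline}
Take for $Z$ the product of $X$ with a fixed cutoff supported in $D_{2R}$ and equal to $1$ on $D_R$. By \eqref{eq:adm2}, $\frac{18}5\leq\frac9{10}m\leq\dv X\leq\frac{11}{10}m$ on $D_R$. Move all terms quadratic in $du$ to the left. On $D_R$ their sum is at least $(\frac{18}5-\frac{11}5-\frac25)|du|^2=|du|^2$. Outside $D_R$ we use \eqref{eq:adm1}. Since $|S||Z|\leq CA/d_p$, we obtain, with $M'=M\setminus D_R$,
\[
\nu(D_R)\leq C\nu(M')+C+CA\sqrt E.
\]
For large $K$ the last two terms sum to at most $E/2$. Hence there is a constant $c_1>0$ with
\begin{equation}\label{eq:outside}
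\nu(M')\geq c_1E.
\end{equation}

\emph{Step 3: Monotonicity.}
For $t\geq0$ define
\[
V(x,t)=E+\int_M\max\big(\dist(x,y),t\big)^{2-m}\,d\mu(y),
\]
which is non-increasing in $t$. We claim that
\begin{equation}\label{eq:morrey}
\nu(B(x,t))\leq Ct^{m-2}V(x,t)\qquad(x\in M',\ t>0).
\end{equation}
By \eqref{eq:adm1} there are coordinates $y^i$ centred at $x$, on a ball $|y|\leq t_0$ of fixed radius, in which $g_{ij}(0)=\delta_{ij}$, $|\partial g_{ij}|\leq C$ and $|S|\leq CA$, and in which $|y|$ is comparable to the distance from $x$. Write $\nu_t=\nu\{|y|<t\}$ and $\mu_t=\mu\{|y|<t\}$.

Apply \eqref{eq:poh} to $Z=\beta(|y|)\,y^i\partial_i$, where $\beta\geq0$ is a non-increasing cutoff. We have
\begin{align*}
\dv Z&=\beta\,(m+O(|y|))+|y|\beta',\\
(\Lie_Zg)(\grad u,\grad u)&=\beta\,(2+O(|y|))|du|^2+2|y|\beta'\big((\partial_{|y|}u)^2+O(|y|)|du|^2\big).
\end{align*}
The terms containing $\beta'(\partial_{|y|}u)^2$ and $\beta'e^u$ have a favourable sign and may be dropped. Letting $\beta$ tend to the indicator function of $[0,t]$, and using $2|S||du|\leq S^2+|du|^2$, we get
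\[
(m-2-Ct)\,\nu_t-(1+Ct)\,t\frac{d\nu_t}{dt}\leq C\mu_t+CA^2t^{m+1}.
\]
Thus $\Theta=t^{2-m}\nu_t$ satisfies $\Theta'\geq-C\Theta-Ct^{1-m}\mu_t-CA^2$. Integration from $t$ to $t_0$ gives
\[
\Theta(t)\leq C\Big(E+A^2+\int_t^{t_0}\lambda^{1-m}\mu_\lambda\,d\lambda\Big)\leq CV(x,t).
\]
This proves \eqref{eq:morrey} for $t$ below a fixed radius. For larger $t$ it follows from $V\geq E$.

\emph{Step 4: A pointwise bound.}
Next we show that
\begin{equation}\label{eq:point}
v(x)\leq CV(x,0)\qquad(x\in M').
\end{equation}
In the same coordinates let $G=\beta(|y|)|y|^{2-m}$, for a fixed cutoff $\beta$ equal to $1$ near $0$, and put $I=\int_{|y|<t_0}|y|^{2-m}|du|$. Up to a positive dimensional constant $c_m$, the function $|y|^{2-m}$ is the Euclidean fundamental solution. As $g_{ij}=\delta_{ij}+O(|y|)$,
\[
\int_MG\,\Delta v=\int_Mg(dG,dv)=c_mv(x)+O\big(\|v\|_{L^1}+I\big).
\]
By \eqref{eq:PDE}, the left side is at most $C(V(x,0)+A+I)$. Decompose $I$ into dyadic annuli. By Cauchy--Schwarz and \eqref{eq:morrey}, the annulus of radius $t$ contributes at most $Ct\,V(x,0)^{1/2}$. So $I\leq CV(x,0)^{1/2}$. Since $\|v\|_{L^1}+A\leq C\sqrt E$ and $V\geq E\geq1$, we obtain \eqref{eq:point}.

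\emph{Step 5: Typical points.}
For $j\geq0$ let $t_j=2^{-j}$, and let $\mu^j$ be the restriction of $\mu$ to $\{u>j\}$. For $x\in\supp\nu$ put
\[
a_j(x)=\frac{\mu^j(B(x,t_j))}{\nu(B(x,2t_j))}.
\]
If $x\in B(y,t_j)$ then $B(x,2t_j)\supset B(y,t_j)$. Hence Fubini's theorem gives
\[
\int_Ma_j\,d\nu=\int_M\int_{B(y,t_j)}\frac{d\nu(x)}{\nu(B(x,2t_j))}\,d\mu^j(y)\leq\mu\{u>j\}.
\]
By \eqref{eq:levels}, $\int\sum_ja_j\,d\nu\leq CE$. By Markov's inequality and \eqref{eq:outside}, there is a constant $C_1$ for which
\[
M''=\Big\{x\in M'\cap\supp\nu\ \Big|\ \sum_ja_j(x)\leq C_1\Big\}
\]
has $\nu(M'')\geq c_1E/2$.

Fix $x\in M''$ and write $V_j=V(x,t_j)$. Then $V_0\leq E+\mu_0\leq2E$. Split $\mu$ according to whether $u\leq j$ or $u>j$, and use \eqref{eq:morrey}. We get
\begin{align*}
V_{j+1}-V_j&\leq t_{j+1}^{2-m}\mu(B(x,t_j))\\
&\leq Ce^jt_j^2+Ca_j(x)\,t_j^{2-m}\nu(B(x,2t_j))\leq C(e/4)^j+Ca_j(x)V_j.
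\end{align*}
Since $\sum(e/4)^j$ converges, iteration gives $V(x,0)=\lim V_j\leq(2E+C)e^{CC_1}$. By \eqref{eq:point} there is thus a constant $C_2$ with $v\leq C_2E$ on $M''$. Now \eqref{eq:low}, with $T=C_2E$, shows that
\[
\tfrac12c_1E\leq\nu(M'')\leq C\big(C_2\mu_0+K^{-1/2}\big)E.
\]
This is impossible when $\mu_0$ is small and $K$ is large.
\end{proof}

\section{Density Theorems}\label{sec:dense}

In this section $S=s^H/n$, so that we are dealing with the Chern--Yamabe problem itself.

\begin{thm}\label{thm:fixedF}
Let $F$ be a non-degenerate $2$-form on $M$ that is not conformally balanced. Then the stably obstructed almost complex structures are $C^0$-dense in $\AC(F)$.
\end{thm}

\begin{proof}
Given a non-empty $C^0$-open subset of $\AC(F)$, take in it a path $J_k$ as in Proposition~\ref{prop:tune}. Let $k_0$ be the smallest zero of $\Gamma(J_k)$, so that $\Gamma(J_k)>0$ for $k<k_0$. Let $\mathcal U$ and $\gamma$ be given by Theorem~\ref{thm:local} for $J_*=J_{k_0}$. For $k<k_0$ close to $k_0$ we have $J_k\in\mathcal U$ and $0<\Gamma(J_k)<\gamma$. Such a $J_k$ is a $C^0$-limit of stably obstructed elements of $\AC(F)$.
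\end{proof}

\begin{thm}\label{thm:dense}
Let $M$ be a closed connected manifold of dimension $2n\geq4$. In the space of almost Hermitian structures on $M$, those whose conformal class contains no metric of constant Hermitian scalar curvature include a subset that is $C^2$-open and $C^0$-dense. In particular, they occur in every homotopy class of almost complex structures.
\end{thm}

\begin{proof}
The stably obstructed structures form a $C^2$-open set by definition. By polar decomposition, a small perturbation of $F$ has a compatible almost complex structure close to $J$. In view of Theorem~\ref{thm:fixedF}, it therefore suffices to approximate a form $F$ with $d\theta=0$ by forms whose torsion $1$-form is not closed.

Let $f$ be a function with $f(p)=0$ and $df_p\neq0$, and let $\beta$ be an $(m-2)$-form. Wedge product with $F^{n-2}$ is an isomorphism from $2$-forms to $(m-2)$-forms. So for small $t$ there is a smooth family $F_t$ through $F$ with $F_t^{n-1}=F^{n-1}+tf^2\beta$. Differentiating $dF_t^{n-1}=\theta_t\wedge F_t^{n-1}$ at $t=0$ gives
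\[
\dot\theta\wedge F^{n-1}=2f\,df\wedge\beta+f^2(d\beta-\theta\wedge\beta).
\]
Hence $d\dot\theta=2\,df\wedge\alpha$ at $p$, where $\alpha\wedge F^{n-1}=df\wedge\beta$. As $\beta$ varies, $\alpha_p$ ranges over a space of dimension $m-1\geq3$. We may thus arrange $d\dot\theta\neq0$, and then $d\theta_t\neq0$ for small $t\neq0$.
\end{proof}

\begin{rem}
The theorem applies near the flat tori, the Fubini--Study metrics and the nearly K\"ahler $S^6$, although each of these has constant Hermitian scalar curvature.
\end{rem}

\section{Symplectic Manifolds}\label{sec:sympl}

Let $F=\omega$ be symplectic. Then $\phi$ is a constant determined by the volume. By \eqref{eq:sH} and \eqref{eq:AK},
\begin{equation}\label{eq:total}
\int_Ms^H=\frac{4\pi}{(n-1)!}\,c_1\cdot[\omega]^{n-1},\qquad\int_M2s=\int_Ms^H-\int_M|N|^2.
\end{equation}

\subsection{The Hermitian scalar curvature}

\begin{thm}\label{thm:wall}
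Let $\omega_*$ be a symplectic form on $M$ with $c_1\cdot[\omega_*]^{n-1}=0$. For every symplectic form $\omega$ sufficiently $C^1$-close to $\omega_*$, the following are equivalent.
\begin{enumerate}
\item Every $\omega$-compatible metric is conformal to one of constant Hermitian scalar curvature.
\item $c_1\cdot[\omega]^{n-1}\leq0$.
\end{enumerate}
\end{thm}

\begin{proof}
That (2) implies (1) is \cite[Corollary~5.10]{LU}. For the converse, fix $J_*\in\AC(\omega_*)$ and take $\mathcal U,\gamma$ from Theorem~\ref{thm:local}. If $\omega$ is $C^1$-close to $\omega_*$, polar decomposition gives a compatible structure in $\mathcal U$, and $|\Gamma|<\gamma$ by \eqref{eq:total}. If (2) fails then $\Gamma>0$, and Theorem~\ref{thm:local} provides a stably obstructed element of $\AC(\omega)$.
\end{proof}

\begin{rem}
For example, take the ruled surface $\C P^1\times\Sigma$, where $\Sigma$ has genus two and the factors have areas $1$ and $b$. Then $c_1\cdot[\omega]=2b-2$. For $b$ slightly larger than $1$, the same symplectic form is compatible both with a K\"ahler metric of constant scalar curvature and with an open set of almost K\"ahler metrics that are not conformally constant. Products with tori give such symplectic forms in all higher even dimensions.
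\end{rem}

\subsection{The third scalar curvature}

The total third scalar curvature depends on $J$. This allows us to remove the smallness assumption.

\begin{thm}\label{thm:third}
Let $(M,\omega)$ be a closed connected symplectic manifold of dimension $2n\geq4$. Assume that $[\omega]$ is rational or that $\omega$ is a K\"ahler form. Then every compatible metric is conformal to one of constant third scalar curvature if and only if $c_1\cdot[\omega]^{n-1}\leq0$.
\end{thm}

\begin{proof}
Let $S=2s$. If $c_1\cdot[\omega]^{n-1}\leq0$, then $\Gamma\leq0$ for every $J\in\AC(\omega)$ by \eqref{eq:total}. Solve $\Delta u_0+S=\bar S$, where $\bar S\leq0$ is the mean value. If $\bar S=0$ we are done. If $\bar S<0$, we use the following result of \cite{ACS}, in the form given in \cite[Theorem~5.9]{LU}: on a closed almost Hermitian manifold, for every strictly negative smooth function $S'$, the equation $Lu+S'=\lambda e^u$ has a solution $(\lambda,u)\in\R\times C^\infty(M)$. Apply it to $e^{u_0}g$ with $S'=e^{-u_0}\bar S$.

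Now suppose $c_1\cdot[\omega]^{n-1}>0$. Evans \cite{Ev} proved that $\inf_{J\in\AC(\omega)}\int_M|N|^2=0$ when $[\omega]$ is rational, and this is clear for a K\"ahler form. So $\Gamma>0$ for some $J\in\AC(\omega)$.

To find a structure with $\Gamma<0$, twist $J$ on a small open set by $w=\chi e^{ik\psi}$, where $\chi\not\equiv0$ and $d\psi(\bar z_2)$ vanishes nowhere. Up to a constant factor, one component of the Nijenhuis tensor of $J_w$ in the twisted unitary frame is
\[
dz_w^1(\bar z_2,\bar z_1^w)=ik\,cw\,d\psi(\bar z_2)+O(1).
\]
Hence $\int_M|N_w|^2\to\infty$ as $k\to\infty$, and $\Gamma(J_w)<0$ for large $k$ by \eqref{eq:total}.

Join $J$ to $J_w$ by a smooth path in $\AC(\omega)$, and let $J_*$ be the first point on it at which $\Gamma=0$. Points of the path shortly before $J_*$ satisfy the hypotheses of Theorem~\ref{thm:local}. So $\AC(\omega)$ contains a stably obstructed structure.
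\end{proof}

\begin{thebibliography}{99}

\bibitem{ACS}
D.~Angella, S.~Calamai, and C.~Spotti.
On the Chern--Yamabe problem.
\emph{Math. Res. Lett.}, 24:645--677, 2017.

\bibitem{BM}
H.~Brezis and F.~Merle.
Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions.
\emph{Comm. Partial Differential Equations}, 16:1223--1253, 1991.

\bibitem{CE}
\emph{A counterexample to the Chern--Yamabe conjecture in positive Gauduchon degree}.
Preprint, arXiv:2612.14402, 2026.

\bibitem{DH}
F.~Da~Lio and A.~Hyder.
Blow-up analysis of stationary solutions to a Liouville-type equation in 3-D.
arXiv:2303.04464, 2023.

\bibitem{Don}
S.~K. Donaldson.
Remarks on gauge theory, complex geometry and $4$-manifold topology.
In \emph{Fields Medallists' Lectures}, pages 384--403. World Scientific, 1997.

\bibitem{Ev}
J.~D. Evans.
The infimum of the Nijenhuis energy.
\emph{Math. Res. Lett.}, 19:383--388, 2012.

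\bibitem{FWWW}
H.~Fu, K.~Wang, W.~Wang, and K.~Wu.
Small-energy regularity for stationary weak solutions of the Liouville equation.
arXiv:2609.26026, 2026.

\bibitem{GST}
O.~Garc\'ia-Prada, D.~Salamon, and S.~Trautwein.
Complex structures, moment maps, and the Ricci form.
arXiv:1805.00536, 2018.

\bibitem{Gau}
P.~Gauduchon.
Le th\'eor\`eme de l'excentricit\'e nulle.
\emph{C. R. Acad. Sci. Paris S\'er. A-B}, 285:A387--A390, 1977.

\bibitem{GT}
D.~Gilbarg and N.~S. Trudinger.
\emph{Elliptic Partial Differential Equations of Second Order}.
Springer, second edition, 1983.

\bibitem{LM}
M.~Lejmi and A.~Maalaoui.
On the Chern--Yamabe flow.
arXiv:1706.04917, 2017.

\bibitem{LU}
M.~Lejmi and M.~Upmeier.
Integrability theorems and conformally constant Chern scalar curvature metrics in almost Hermitian geometry.
arXiv:1703.01323, 2017.

\bibitem{Poh}
S.~I. Pohozaev.
On the eigenfunctions of the equation $\Delta u+\lambda f(u)=0$.
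\emph{Dokl. Akad. Nauk SSSR}, 165:36--39, 1965.

\end{thebibliography}

\end{document}
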